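\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\def\e{\varepsilon}

\begin{document}

\begin{center}
{\Large Absolutely minimal $C^{1,1}$ Glaeser-Whitney extensions\\[4pt]
of $1$-Taylor fields in Hilbert spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract.} We prove that every $1$-Taylor field satisfying the
Glaeser-Whitney conditions on a subset of a Hilbert space has an absolutely
minimal $C^{1,1}$ extension, that is, one which is minimal for its own boundary
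data on every open set disjoint from the given subset. This solves a problem
left open by Hirn, Le~Gruyer and Phan. For compact subsets of $\R^n$ we obtain
such an extension by an explicit sup-inf formula and determine when it is unique.
The method also yields absolutely minimizing Lipschitz extensions of maps between
Hilbert spaces of dimension at least two.

\bigskip

\noindent\textbf{Key words.} Whitney extension problem, absolutely minimal
extension, sup-inf convolution, piecewise isometry, Baire category.

\vspace{0.6cm}

\noindent\textbf{AMS Subject Classification} \ \textit{Primary} 54C20;
\textit{Secondary} 26B05, 49J27, 54E52, 58C25.

\section{Introduction}

An extension theorem with an optimal constant controls the extension only where
the data are worst. Aronsson~\cite{aronsson} proposed to ask for optimality on
every subdomain, and showed that this can be achieved for real-valued Lipschitz
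functions; uniqueness on bounded domains is due to Jensen~\cite{jensen}. The scalar
theory depends on taking maxima and minima of competitors, which is not possible
for differentiable functions or for vector-valued maps. Here we treat the
existence question in these two cases, starting with the first.\smallskip

Consider a real Hilbert space $(\HH,\langle\cdot,\cdot\rangle,|\cdot|)$ and a
$1$-Taylor field $(\alpha,v):S\to\R\times\HH$ on a nonempty set $S\subset\HH$.
Its Le~Gruyer constant~\cite{legruyer} is
\[
\Gamma^1(S,(\alpha,v))=\sup_{x,y\in S,\ x\ne y}
\Big(\sqrt{A_{xy}^2+B_{xy}^2}+|A_{xy}|\Big),
\]
where $\sup\emptyset=0$ and
\[
A_{xy}=\frac{2(\alpha(x)-\alpha(y))+\langle v(x)+v(y),y-x\rangle}{|x-y|^2},
\qquad B_{xy}=\frac{|v(x)-v(y)|}{|x-y|}.
\]
The conditions of Whitney~\cite{whitney} and Glaeser~\cite{glaeser} amount to
\begin{equation}\label{GW}
\Gamma^1(S,(\alpha,v))<+\infty .
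\end{equation}
An \emph{extension} is a function $F\in C^{1,1}(\HH)$, that is, with a globally
Lipschitz gradient, such that $(F,\nabla F)=(\alpha,v)$ on $S$. By
Wells~\cite{wells} and Le~Gruyer~\cite{legruyer}, the least possible value of
$\Lip(\nabla F)$ is $\Gamma^1(S,(\alpha,v))$. Extensions which attain it are
called \emph{minimal}. Daniilidis, Haddou, Le~Gruyer and
Ley~\cite[Theorem~3.1]{dhll} found a sup-inf formula which is minimal up to the
factor $(5+\sqrt{29})/2$. Azagra, Le~Gruyer and Mudarra~\cite{alm} obtained the
factor $1$ by means of convex envelopes.\smallskip

We abbreviate $\Gamma^1(A,(F,\nabla F))$ to $\Gamma(F;A)$. A minimal extension
$F$ is \emph{absolutely minimal} if
\begin{equation}\label{AM}
\Gamma(F;V)=\Gamma(F;\partial V)\qquad\text{for every open }V\subset\HH\setminus S.
\end{equation}
Hirn and Le~Gruyer~\cite{hl} constructed, in finite dimension, extensions which
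satisfy an approximate form of~\eqref{AM} on unions of a bounded number of balls.
Le~Gruyer and Phan~\cite{lgp} proved that Wells' piecewise quadratic extension
satisfies~\eqref{AM}, for relatively compact $V$, when $S\subset\R^n$ is finite.
They showed that Wells' extension may fail to do so when $S$ is infinite, and
recorded existence in that case as an open problem.

There is also a stronger, variational form of the problem. We write
$F\equiv G$ on $A$ if $(F,\nabla F)=(G,\nabla G)$ on $A$. For a map $f$ and an
open set $V$ we put
\[
L(f;V)=\sup\Big\{\frac{|f(x)-f(y)|}{|x-y|}:\ x\neq y,\ [x,y]\subset V\Big\}.
\]
In finite dimension this is $\|Df\|_{L^\infty(V)}$, taken with the operator norm.
The requirement is that, for every open $V\subset\HH\setminus S$,
\begin{equation}\label{AM2}
L(\nabla F;V)\le L(\nabla G;V)\quad\text{whenever $G\in C^{1,1}(\HH)$ and
$G\equiv F$ on $\partial V$.}
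\end{equation}
Carano, Katzourakis and Moser~\cite{ckm} describe the existence of absolute
minimizers as open for vectorial first order problems and, apart from special
functionals, for scalar second order problems. They obtain it for the weaker
notion in which variations have compact support; their solutions are not global
minimizers.\smallskip

We prove that~\eqref{GW} alone guarantees a minimal extension satisfying
both~\eqref{AM} and~\eqref{AM2}, for every $S$ in every Hilbert space
(Theorem~\ref{thm-main}). Before that, we give an explicit solution
of~\eqref{AM} for compact $S\subset\R^n$ (Theorem~\ref{thm-explicit}). The
vector-valued Lipschitz problem is solved in Theorem~\ref{thm-vector}.

The idea is to make the boundary constants large, instead of making the interior
constants small. If $\nabla F$ is piecewise isometric, every sufficiently large
set contains two points of one piece, and so carries the full constant. Such
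functions go back to Wells~\cite{wells}, and they are the ones used for finite
sets in~\cite{lgp}. Their counterpart for maps is due to Brehm~\cite{brehm}. We
also borrow from the category method for differential inclusions~\cite{dm}, in
particular from Kirchheim, Spadaro and Sz\'ekelyhidi~\cite{kss}. These authors
average locally strictly short extensions and prove that a typical
$1$-Lipschitz extension $\R^n\to\R^n$ preserves lengths outside the set where
all extensions agree.\smallskip

Two elementary tools are used throughout and proved in the Appendix. If
$F\equiv G$ on $\partial V$, one can \emph{paste $G$ into $F$ on $V$}
(Lemma~\ref{lem-paste}). Moreover, bounded families of extensions are compact
for pointwise convergence (Lemma~\ref{lem-compact}).

\section{Absolutely minimal extension of $1$-fields: an explicit formula}

Given a field $(\alpha,v)$ on a set $T\subset\HH$, consider the paraboloids
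\[
q_x^\pm(z)=\alpha(x)+\langle v(x),z-x\rangle\pm\tfrac12|z-x|^2 .
\]
The difference $q_x^+-q_y^-$ is minimal at $z=\frac12(x+y+v(y)-v(x))$, with value
\[
\sigma(x,y)=\alpha(x)-\alpha(y)-\tfrac12\langle v(x)+v(y),x-y\rangle
+\tfrac14|x-y|^2-\tfrac14|v(x)-v(y)|^2 .
\]
Since $4\sigma(x,y)=|x-y|^2(1+2A_{xy}-B_{xy}^2)$ and $A_{yx}=-A_{xy}$, we
recover Wells' condition:
\begin{equation}\label{wells}
\Gamma^1(T,(\alpha,v))\le1\iff\sigma\ge0\text{ on }T\times T
\iff q_x^+\ge q_y^-\text{ for all }x,y\in T.
\end{equation}
For the field of a function $G$ we write $\sigma_G$. If $\nabla G$ is
$m$-Lipschitz on the closed ball with diameter $[x,y]$, then
\begin{equation}\label{local}
\Gamma(G;\{x,y\})\le m .
\end{equation}
Indeed, for $m=1$ the above point $z$ lies in that ball, and Taylor's formula
gives $q_y^-(z)\le G(z)\le q_x^+(z)$. The general case follows by homogeneity.

Assume now that $T\neq\emptyset$ and $\Gamma^1(T,(\alpha,v))\le1$. Put
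\[
\xi_s=s+v(s),\quad
\ell_s(z)=\alpha(s)+\tfrac12|s|^2+\langle\xi_s,z-s\rangle+\tfrac14|\xi_s|^2,
\quad p=\sup_{s\in T}\ell_s,
\]
and define
\begin{equation}\label{formula}
\Phi[T,(\alpha,v)](x)=\inf_{z\in\HH}\ \sup_{s\in T}\
\big\{\ell_s(z)+|x-z|^2\big\}-\tfrac12|x|^2 .
\end{equation}
This is the formula of~\cite[Theorem~2.1]{dhll}, which is based on the
regularization of Lasry and Lions~\cite{ll}, taken at the endpoint of its
parameter and with the quadratic shift of~\cite{alm}. The next lemma is
essentially known~\cite{wells,dhll,alm}; we prove it in the form we need.

\begin{lemma}\label{lem-formula}
The function $\Phi$ in~\eqref{formula} is the smallest extension of
$(\alpha,v)$ with $\Lip(\nabla\Phi)\le1$. The infimum is attained at a unique
point $z(x)$, and
\begin{equation}\label{active}
p(z(x))-\ell_s(z(x))=\sigma_\Phi(x,s)\qquad(x\in\HH,\ s\in T).
\end{equation}
For a nonempty finite $I\subset T$, let $R_I$ be the set of $x$ such that
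$p=\max_{s\in I}\ell_s$ near $z(x)$ and $p(z(x))=\ell_s(z(x))$ for all $s\in I$.
Then $\nabla\Phi$ preserves distances on $R_I$. If $T$ is finite, the sets
$R_I$ cover $\HH$.
\end{lemma}

\begin{proof}
Suppose that a value $a$ and a gradient $\xi-x$ are assigned at a point $x$.
Expanding the squares gives
\begin{equation}\label{identity}
a+\tfrac12|x|^2-\tfrac14|\xi|^2-\ell_s(x-\tfrac12\xi)=\sigma(x,s).
\end{equation}
Taking $x\in T$ and using~\eqref{wells}, we see that $p=\ell_x$ at
$x-\xi_x/2$. Thus $p$ is a proper lower semicontinuous convex function, and
$\xi_x\in\partial p(x-\xi_x/2)$.

The function $\Phi+\frac12|\cdot|^2$ is a Moreau envelope of $p$. It is therefore
differentiable, with gradient $\xi(x)=2(x-z(x))$, and $z(x)$ is characterized
by $\xi(x)\in\partial p(z(x))$. For $x\in T$ this gives $z(x)=x-\xi_x/2$, whence
$\Phi(x)=\alpha(x)$ and $\nabla\Phi(x)=v(x)$. For arbitrary $x,y$,
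\begin{equation}\label{monotone}
|x-y|^2-|\nabla\Phi(x)-\nabla\Phi(y)|^2
=2\langle\xi(x)-\xi(y),z(x)-z(y)\rangle\ge0 .
\end{equation}
Identity~\eqref{identity} for the field of $\Phi$ is~\eqref{active}. For
another extension $G$ with $\Lip(\nabla G)\le1$, it gives
$p(x-\xi/2)+\frac14|\xi|^2\le G(x)+\frac12|x|^2$ with $\xi=x+\nabla G(x)$.
Hence $\Phi\le G$.

If $x,y\in R_I$, then $\xi(x)$ and $\xi(y)$ are convex combinations of the
$\xi_s$, $s\in I$. Each of these satisfies
$\langle\xi_s,z(x)-z(y)\rangle=p(z(x))-p(z(y))$, so both sides
of~\eqref{monotone} vanish. For the last assertion, take for $I$ the set of
indices at which $p(z(x))$ is attained.
\end{proof}

Let now $S\subset\R^n$ be compact and nonempty, with $n\ge2$, and let
$(\alpha,v)$ satisfy~\eqref{GW}. To each connected component $\Omega$ of
$\R^n\setminus S$ we attach a function $F_\Omega$. If
$\Gamma^1(\partial\Omega,(\alpha,v))=0$, the field on $\partial\Omega$ is that
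of an affine function, which we take as $F_\Omega$. Otherwise we divide the field
by this constant, and multiply back at the end. So we assume
$\Gamma^1(\partial\Omega,(\alpha,v))=1$.

Let $\mathcal E$ be the set of extensions $G$ of the field on $\partial\Omega$
with $\Lip(\nabla G)\le1$. Its smallest and largest elements are
\[
u^-=\Phi[\partial\Omega,(\alpha,v)],\qquad u^+=-\Phi[\partial\Omega,(-\alpha,-v)].
\]
Put $d=u^+-u^-\ge0$, $Z=\{d=0\}$ and $U=\Omega\setminus Z$. All elements of
$\mathcal E$ have the same field on $Z$, and $\partial\Omega\cup\partial U\subset Z$.
The slopes $\xi_s$, $s\in\partial\Omega$, are bounded, so $\nabla u^-(x)+x$ is
bounded. The same holds for $\nabla u^+(x)-x$, and thus
\begin{equation}\label{growth}
\nabla d(x)=2x+O(1).
\end{equation}
As $\nabla d=0$ on $Z$, the set $Z$ is compact. Let
\[
\rho(x)=\max_{y\in Z}|x-y|,\qquad r(x)=\frac{d(x)^2}{200\,\rho(x)^3}.
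\]
Let $N$ be the set of centers of the maximal closed dyadic cubes $Q\subset U$
with $\mathrm{diam}\,Q\le\min_Qr$. We define
\begin{equation}\label{explicit}
F_\Omega=\Phi[\partial\Omega\cup N,(\bar u,\nabla\bar u)],
\qquad\bar u=\tfrac12(u^++u^-).
\end{equation}

\begin{theorem}[Explicit absolutely minimal extension]\label{thm-explicit}
The function $F$ equal to $\alpha$ on $S$ and to $F_\Omega$ on each component
$\Omega$ is an absolutely minimal extension of $(\alpha,v)$. More precisely,
under the above normalization, $F_\Omega\in\mathcal E$ and
\begin{equation}\label{saturated}
\Gamma(F_\Omega;\partial V)=1\qquad\text{for every nonempty open }V\subset\Omega.
\end{equation}
Moreover, every element of $\mathcal E$ is a locally uniform limit on $\Omega$ of
elements of $\mathcal E$ having property~\eqref{saturated}.
\end{theorem}

\begin{remark}\label{rmk-unique}
Taking $V=\Omega$ in~\eqref{AM} shows that an absolutely minimal extension agrees
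on $\Omega$ with an element of $\mathcal E$, or is affine there if the boundary
constant is $0$. Hence it is unique if and only if $u^+=u^-$ on each component
with nonzero boundary constant.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
To cover the last assertion as well, fix $G_0\in\mathcal E$ and $\tau\in(0,1]$.
In~\eqref{explicit} we replace $\bar u$ by $w=(1-\tau)G_0+\tau\bar u$, and $r$ by
$\tau r$ in the definition of $N$. Since $r$ is continuous and positive on $U$,
the set $N$ is locally finite in $U$, and $\delta(x):=\dist(x,N)\le\tau r(x)$
on $U$. By Lemma~\ref{lem-formula}, $F_\Omega\in\mathcal E$ and
$F_\Omega\equiv w$ on $N\cup Z$. Consequently
\begin{equation}\label{close}
|F_\Omega-w|\le\delta^2,\qquad|\nabla F_\Omega-\nabla w|\le2\delta\qquad\text{on }U.
\end{equation}
In particular $F_\Omega\to G_0$ locally uniformly on $\Omega$ as $\tau\to0$.
We prove~\eqref{saturated} in three steps.\smallskip

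\noindent\emph{Step 1: $U$ is covered by countably many sets on which
$\nabla F_\Omega$ preserves distances.}
Let $G_1,G_2\in\mathcal E$ satisfy $G_1\equiv G_2$ at $y$, and let $g=G_1-G_2$.
Then
\[
(\sigma_{G_1}-\sigma_{G_2})(x,y)=g(x)-\tfrac12\big\langle\nabla g(x),\,
x-y+\tfrac12\nabla(G_1+G_2)(x)-\nabla G_1(y)\big\rangle,
\]
so that
\begin{equation}\label{perturb}
|(\sigma_{G_1}-\sigma_{G_2})(x,y)-g(x)|\le|\nabla g(x)|\,|x-y| .
\end{equation}
Since $\sigma_G$ is concave in $G$ and nonnegative for $G\in\mathcal E$,
\begin{equation}\label{average}
\tau^{-1}\sigma_w(x,y)\ge\sigma_{\bar u}(x,y)
=\tfrac12(\sigma_{u^+}+\sigma_{u^-})(x,y)+\tfrac1{16}|\nabla d(x)-\nabla d(y)|^2
\end{equation}
for all $x,y$. Fix $x\in U$, and evaluate $d,\nabla d,\rho,\delta$ at $x$. Note
that $d\le\rho^2$ by Taylor's formula. For $y\in Z$, \eqref{perturb}
and~\eqref{average} give
\[
\tau^{-1}\sigma_w(x,y)\ge\tfrac12(d-\rho|\nabla d|)_++\tfrac1{16}|\nabla d|^2
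\ge\frac{d^2}{64\rho^2},
\]
as one sees by comparing $|\nabla d|$ with $d/(2\rho)$. We have
$\delta\le\tau d^2/(200\rho^3)\le\rho$. Hence, by~\eqref{close}
and~\eqref{perturb},
\[
\sigma_{F_\Omega}(x,y)\ge\frac{\tau d^2}{64\rho^2}-3\delta\rho>0\qquad(y\in Z).
\]
So $\sigma_{F_\Omega}(x,\cdot)$ has a positive lower bound on a neighborhood of
$Z$. By \eqref{growth}, \eqref{perturb} and~\eqref{average}, it also grows
quadratically as $s\in N$ tends to infinity. Since $N$ accumulates only on $Z$,
there is $c>0$ such that $\sigma_{F_\Omega}(x,s)\ge c(1+|s|)$ for all
$s\in\partial\Omega\cup N$ outside a finite subset of $N$. The slope of $\ell_s$
is $O(1+|s|)$. By~\eqref{active}, only that finite subset contributes to $p$
near $z(x)$. Thus $x\in R_I$ for a finite $I\subset N$, and
Lemma~\ref{lem-formula} applies.\smallskip

\noindent\emph{Step 2: reduction to a component of $U$.}
Suppose that $V\subset\Omega$ is open and nonempty, and that
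$m=\Gamma(F_\Omega;\partial V)<1$. Choose $E\equiv F_\Omega$ on $\partial V$
with $\Lip(\nabla E)\le m$. Pasting $E$ into $F_\Omega$ on $V$ gives an element of
$\mathcal E$. It stays in $\mathcal E$ after the addition of a small smooth bump
around any point of $V$. Therefore $V\subset U$.

By Step~1, $\partial V\cap U$ is countable, since otherwise it would contain two
points with $B_{xy}=1$. Let $W$ be a component of $U$ which meets $V$. As
$n\ge2$, the set $W\setminus\partial V$ is connected, hence contained in $V$.
It follows that $\partial W\subset\overline V\setminus U\subset\partial V$.
In particular $W\ne\Omega$, because $\Gamma(F_\Omega;\partial\Omega)=1$.
Let $G\in\mathcal E$ be obtained by pasting $E$ into $F_\Omega$ on $W$.\smallskip

\noindent\emph{Step 3: $d>0$ at some point of $\partial W$.}
This will contradict $\partial W\subset Z$.

The map $\zeta=\mathrm{Id}+\nabla E$ is a homeomorphism of $\R^n$, and
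\[
(1-m)|x-x'|\le|\zeta(x)-\zeta(x')|\le2|x-x'|.
\]
As $\Omega$ is connected, there is $y_0\in\partial W\cap\Omega$. Take $x_0\in W$
with $2|x_0-y_0|<(1-m)\dist(x_0,\partial\Omega)$, and let $y$ minimize
$|\zeta(\cdot)-\zeta(x_0)|$ on $\R^n\setminus W$. Then
$y\in\partial W\cap\Omega$, and $\zeta(W)$ contains an open ball with $\zeta(y)$
on its boundary. Let $\nu$ be the outer unit normal of this ball at $\zeta(y)$.

After a translation and the subtraction of an affine function, we may assume that
$y=0$, $G(0)=0$ and $\nabla G(0)=\nabla E(0)=0$. The functions
\[
h=\tfrac12|\cdot|^2-G,\qquad k=\tfrac12|\cdot|^2+G
\]
are convex and nonnegative, vanish at $0$, and have $2$-Lipschitz gradients. We
claim that
\begin{equation}\label{zeros}
k(b)=0\ \Longrightarrow\ b\in\R_+\nu,\qquad\quad
h(a)=0,\ a\ne0\ \Longrightarrow\ \langle a,\nu\rangle>0 .
\end{equation}
Let $\langle e,\nu\rangle<0$. For small $t>0$ the point $x_t=\zeta^{-1}(te)$ lies
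in $W$, and $t|e|/2\le|x_t|\le t|e|/(1-m)$. We have $\nabla k(x_t)=te$, while
$\eta_t=\nabla h(x_t)$ satisfies
\[
|\eta_t|\le2|x_t|,\qquad
\langle\eta_t,te\rangle=|x_t|^2-|\nabla E(x_t)|^2\ge\tfrac14(1-m^2)t^2|e|^2 .
\]
If $k(b)=0$, convexity gives $\langle te,b-x_t\rangle\le0$. Thus
$\langle e,b\rangle\le0$ for all such $e$, and $b\in\R_+\nu$. If $h(a)=0$ with
$a\ne0$ and $\langle a,\nu\rangle\le0$, take $e=a-\e\nu$. Then
\[
0\ge\langle\eta_t,a-x_t\rangle\ge
t|e|\Big(\frac{1-m^2}4|e|-\frac{2\e}{1-m}\Big)-O(t^2),
\]
which is false if we fix a small $\e>0$ and let $t\to0$. This
proves~\eqref{zeros}.

If $h(a)=k(b)=0$, then $k$ is minimal at $tb$ for $0\le t\le1$. Hence
$|a|^2=k(a)\le|a-tb|^2$, and $\langle a,b\rangle\le0$. In view of~\eqref{zeros},
one of $h,k$ vanishes only at $0$, and all nonzero zeros of the other lie in
$\{\langle\cdot,\nu\rangle>0\}$. Changing the sign of the field and of $G$
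exchanges $h$ and $k$ and preserves $d$. So we may assume that $h$ vanishes only
at $0$.

On $\R^n\times\partial\Omega$ consider
\[
\varphi_1(z,s)=h(z)+(G-q_s^-)(z),\qquad\varphi_2(z,s)=k(z)+(q_s^+-G)(z).
\]
Each is a sum of two nonnegative continuous terms, and equals $|z|^2+O(1+|z|)$
uniformly in $s$. The function $\varphi_1$ can vanish only where $z=0$. The
function $\varphi_2$ cannot vanish there. Indeed, $q_s^+(0)=G(0)$ means that the
tangent plane of $h$ at $s$ touches $h$ at $0$. That plane is then zero, so
$h(s)=0$ and $s=0$, whereas $0\in\Omega$. By compactness,
$\langle z,\nu\rangle\ge c$ on $\{\varphi_2=0\}$ for some $c>0$.

The affine function $\pi(z)=1-2\langle z,\nu\rangle/c$ is positive on
$\{\varphi_1=0\}$ and negative on $\{\varphi_2=0\}$. By compactness and
quadratic growth, $\varphi_1+\e\pi\ge0$ and $\varphi_2-\e\pi\ge0$ for small
$\e>0$. In other words,
\[
\e\pi+\tfrac12|\cdot|^2\ge q_s^-,\qquad q_s^+\ge\e\pi-\tfrac12|\cdot|^2
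\qquad(s\in\partial\Omega).
\]
By~\eqref{wells} and Lemma~\ref{lem-formula}, some element of $\mathcal E$ has
the field of $\e\pi$ at $0$. Its value there is $\e\neq G(0)$, so $d(y)>0$.
This proves~\eqref{saturated}.\smallskip

Finally, start from a minimal extension of the field on $S$ and paste in the
functions $F_\Omega$ one after another. The pointwise limit $F$ is a minimal
extension, by Lemmas~\ref{lem-paste} and~\ref{lem-compact}. If
$V\subset\R^n\setminus S$ is open, then $\partial(V\cap\Omega)\subset\partial V$
for each $\Omega$. By~\eqref{saturated},
\[
L(\nabla F;V)=\sup_\Omega L(\nabla F;V\cap\Omega)
\le\sup_\Omega\Gamma(F;\partial(V\cap\Omega))\le\Gamma(F;\partial V).
\]
Lemma~\ref{lem-paste}(ii) now gives~\eqref{AM}.
\end{proof}

\section{Absolutely minimal extension of $1$-fields in Hilbert spaces}\label{sec-main}

We turn to the general case, where $S$ is arbitrary and $\HH$ need not be separable.

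\begin{theorem}[$C^{1,1}$-Glaeser-Whitney absolutely minimal extension]\label{thm-main}
Every $1$-Taylor field $(\alpha,v)$ which satisfies~\eqref{GW} on a nonempty
subset $S$ of a Hilbert space $\HH$ has an extension $F$ with
\[
\Lip(\nabla F)=\Gamma^1(S,(\alpha,v))
\]
such that~\eqref{AM} and~\eqref{AM2} hold for every open
$V\subset\HH\setminus S$, bounded or not.
\end{theorem}

The piecewise isometric structure will now be imposed on one planar triangle at a
time. Triangles are closed, filled and nondegenerate. We call a $1$-Lipschitz
map on a triangle $D$ \emph{folded} if $D$ is a finite union of sets on each of
which the map preserves distances.

\begin{lemma}\label{lem-fold}
Let $G\in C^{1,1}(\HH)$ satisfy $L(\nabla G;B(a,3r))<1$. Let $D\subset B(a,r)$
be a triangle and let $\Pi\subset\HH$ be finite. Then there is
$\widetilde G\in C^{1,1}(\HH)$ such that $\widetilde G\equiv G$ on $\Pi$ and
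outside $B(a,2r)$, $L(\nabla\widetilde G;B(a,2r))\le1$, and
$\nabla\widetilde G$ is folded on $D$.
\end{lemma}

\begin{proof}
Put $V=B(a,2r)$ and $A=\partial V\cup((\Pi\cap V)\setminus D)$. The set $A$ is at
positive distance from $D$, and $\Gamma(G;\overline V)<1$ by~\eqref{local}.
Let $N\supset\Pi\cap D$ be a finite $\delta$-dense subset of $D$, and let
$\Phi=\Phi[N,(G,\nabla G)]$. By Lemma~\ref{lem-formula}, $\nabla\Phi$ is folded
on $D$. Moreover $|\Phi-G|\le\delta^2$ and $|\nabla\Phi-\nabla G|\le2\delta$ on $D$.

Consider the field equal to that of $\Phi$ on $D$ and to that of $G$ on $A$. For
$x\in D$ and $y\in A$, its quantities $A_{xy},B_{xy}$ differ from those of $G$ by
$O(\delta)$, uniformly in $x,y$. For small $\delta$ its constant $\Gamma^1$ is
therefore at most $1$. Extend it by Lemma~\ref{lem-formula}, and paste the
extension into $G$ on $V$.
\end{proof}

The next result is the main step. It selects a part of a domain, and values on
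it, near which no improvement will be possible whatever is done elsewhere.

\begin{proposition}\label{prop-key}
Let $W\ne\HH$ be open, connected and nonempty, and let $F_*\in C^{1,1}(\HH)$.
Among the functions $G\in C^{1,1}(\HH)$ with $G\equiv F_*$ outside $W$, the
quantity $L(\nabla G;W)$ has a minimum $M$. Let $X$ be the set of minimizers.
There exist $F^*\in X$ and a nonempty $K\subset W$ with the following property.
If $F\in X$ and $F\equiv F^*$ on $K$, if $V\subset W$ is open and meets $K$, and
if $G\in C^{1,1}(\HH)$ satisfies $G\equiv F$ on $\partial V$, then
$L(\nabla G;V)\ge M$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem-paste} and~\ref{lem-compact}, the sublevel sets of the
minimization problem are compact for pointwise convergence. Hence $X$ is a
nonempty compact Hausdorff space. It is also convex. The case $M=0$ is trivial,
so we normalize to $M=1$.

Suppose that $F,V,G$ violate the conclusion. After pasting $G$ into $F$ on $V$,
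we may assume
\begin{equation}\label{competitor}
G\in X,\qquad G\equiv F\text{ outside }V,\qquad m:=L(\nabla G;V)<1 .
\end{equation}
We must choose $F^*$ and $K$ so that this is impossible.

Call $x\in W$ \emph{slack} if there are $G_x\in X$ and a ball
$B(x,3r_x)\subset W$ with $L(\nabla G_x;B(x,3r_x))<1$. Under~\eqref{competitor}
all points of $V$ are slack. So if some $x$ is not slack, we take $K=\{x\}$ and
any $F^*\in X$.

This settles the case $\dim\HH=1$, in which no point is slack. Indeed, $W$ is
then a bounded interval, since $M=0$ for a half-line. Suppose that
$\|G_x''\|_{L^\infty(I)}<1$ on a subinterval $I$. Take a bounded $\varphi$
supported in $I$ with the same moments of orders $0$ and $1$ on $W$ as $G_x''$.
Replacing $G_x''$ on $W$ by $(1-t)G_x''+t\varphi$ preserves the field at the
endpoints, and contradicts $M=1$ for small $t>0$.

From now on $\dim\HH\ge2$ and all points of $W$ are slack.\smallskip

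\noindent\emph{Step 1: choice of $K$.}
For each integer $j\ge1$, the closed sets
\[
\{G\in X:|\nabla G(x)-\nabla G(y)|\le(1-1/j)|x-y|\},\qquad[x,y]\subset W,
\]
have empty intersection, and so do finitely many of them. We obtain a countable
family $\Sigma$ of segments in $W$ such that
\begin{equation}\label{witness}
\sup_{[x,y]\in\Sigma}\frac{|\nabla G(x)-\nabla G(y)|}{|x-y|}=1
\qquad\text{for all }G\in X .
\end{equation}
Join these segments by countably many polygonal paths in $W$. Let $Y$ be a
separable closed subspace of dimension at least $2$ which contains the segments
and the paths. Let $K$ be the component of $W\cap Y$ containing them; it is open
in $Y$. Fix a countable dense set $Q\subset K$. Let $\mathcal D$ be the countable
family of triangles with vertices in $Q$ which lie in one of the sets
$B_x=B(x,r_x)\cap Y\subset K$, $x\in K$.\smallskip

\noindent\emph{Step 2: choice of $F^*$.}
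For $D\in\mathcal D$ and $j\ge1$, let $X_{D,j}$ be the set of $F\in X$ for which
there are a closed $C\subset D$ and a $1$-Lipschitz $g:D\to\HH$ such that
\begin{itemize}
\item[(a)] $\mathrm{area}(C)\ge1/j$ and $\max_D\dist(\cdot,C)\ge1/j$;
\item[(b)] $g=\nabla F$ on $C$, and $g$ is $(1-1/j)$-Lipschitz on each segment
in $D\setminus C$.
\end{itemize}

The set $X_{D,j}$ is closed. Let a net $F_i\in X_{D,j}$ converge to $F$, with
associated $C_i,g_i$. The $g_i$ are uniformly bounded. Along a subnet, $C_i\to C$
in the Hausdorff metric and $g_i(x)\to g(x)$ weakly for each $x\in D$. The map
$g$ is $1$-Lipschitz. Property (a) passes to the limit, because area is upper
semicontinuous on compact subsets of $D$. For $x\in C$ we have
$|g_i(x)-\nabla F_i(x)|\le2\,\dist(x,C_i)\to0$, so $g(x)=\nabla F(x)$. A segment
disjoint from $C$ is eventually disjoint from $C_i$, which gives the rest of (b).

The set $X_{D,j}$ has empty interior. Let $D\subset B_x$, let $F\in X$, and let
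$\Pi\subset\HH$ be finite. For $0<t<1$, apply Lemma~\ref{lem-fold} to
$(1-t)F+tG_x$. The resulting function belongs to $X$ by Lemma~\ref{lem-paste}.
It is as close to $F$ on $\Pi$ as we wish, and its gradient is folded on $D$.
By Lemma~\ref{lem-planar}(ii) (Appendix), any $C$ as in (b) is then finite or
equal to $D$. So this function is not in $X_{D,j}$.

By Baire's theorem for compact Hausdorff spaces, we can choose $F^*\in X$ outside
all the sets $X_{D,j}$.\smallskip

\noindent\emph{Step 3: exclusion of~\eqref{competitor}.}
Assume~\eqref{competitor}, with $F\equiv F^*$ on $K$ and $V\cap K\ne\emptyset$.
Let $D\in\mathcal D$ meet $V$. If $D\setminus V$ had positive area, then
$C=D\setminus V$ and $g=\nabla G|_D$ would show that $F^*\in X_{D,j}$ for large
$j$. So this area is zero. Hence $V\cap D$ is dense in $D$, and $\nabla G$ is
$m$-Lipschitz on $D$ by Lemma~\ref{lem-planar}(i).

Suppose that $B_x$ meets $V$. Any two distinct points of $B_x\cap Q$ are
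vertices of a triangle of $\mathcal D$ whose third vertex is in
$B_x\cap V\cap Q$. By density, $B_x\subset\overline{V\cap K}$ and $\nabla G$ is
$m$-Lipschitz on $B_x$. Thus $K\cap\overline{V\cap K}$ is open and closed in $K$,
and so equals $K$. Every $B_x$ therefore meets $V$. It follows that $\nabla G$
is $m$-Lipschitz on every segment in $K$, contrary to~\eqref{witness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\Lambda=\Gamma^1(S,(\alpha,v))$, let $F_0$ be a minimal extension, and let
$T_0=\overline S$. By transfinite recursion we construct increasing closed sets
$T_\lambda$ and extensions $F_\lambda$ with $\Lip(\nabla F_\lambda)\le\Lambda$.
As long as $T_\lambda\ne\HH$, we also choose a component $W_\lambda$ of
$\HH\setminus T_\lambda$ and a number $M_\lambda$. We require that
\begin{equation}\label{invariant}
F_\lambda\equiv F_{\kappa+1}\text{ on }T_{\kappa+1},\qquad
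L(\nabla F_\lambda;W_\kappa)\le M_\kappa\qquad\text{for all }\kappa<\lambda .
\end{equation}

Given $T_\lambda\neq\HH$, choose any component $W_\lambda$ and apply
Proposition~\ref{prop-key} to $W_\lambda$ and $F_\lambda$. It provides
$M_\lambda$, $X_\lambda$, $K_\lambda$ and $F_{\lambda+1}:=F^*$. Put
$T_{\lambda+1}=T_\lambda\cup\overline{K_\lambda}$. As $M_\lambda\le\Lambda$,
Lemma~\ref{lem-paste} gives $\Lip(\nabla F_{\lambda+1})\le\Lambda$. For
$\kappa<\lambda$, the set $W_\lambda$ is either disjoint from $W_\kappa$ or
contained in it. In the second case
$M_\lambda\le L(\nabla F_\lambda;W_\lambda)\le M_\kappa$. In both
cases~\eqref{invariant} persists, by the same lemma.

For a limit ordinal $\lambda$, let $T_\lambda$ be the closure of
$\bigcup_{\kappa<\lambda}T_\kappa$, and let $F_\lambda$ be a cluster point of
the net $(F_\kappa)_{\kappa<\lambda}$. By Lemma~\ref{lem-compact}, it exists and
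has the required properties.

The sets $T_\lambda$ increase strictly, so $T_\mu=\HH$ for some $\mu$. Let
$F=F_\mu$. In proving~\eqref{AM2} we may assume that $V$ is nonempty and
connected, since the boundary of each component of $V$ lies in $\partial V$.
Consider the first ordinal $\lambda$ such that $T_\lambda$ meets $V$. As $V$ is
open and disjoint from $S$, it is neither $0$ nor a limit, so $\lambda=\kappa+1$.
Then $V$ meets $K_\kappa$ and, being connected and disjoint from $T_\kappa$, lies
in $W_\kappa$.

Since $\partial W_\kappa\subset T_\kappa$, we can paste $F$ into $F_\kappa$ on
$W_\kappa$. By~\eqref{invariant}, the result belongs to $X_\kappa$ and has the
field of $F_{\kappa+1}$ on $K_\kappa$. It has the field of $F$ on
$\overline V$. If $G\equiv F$ on $\partial V$, Proposition~\ref{prop-key} yields
\[
L(\nabla G;V)\ge M_\kappa\ge L(\nabla F;V).
\]
This is~\eqref{AM2}. Taking for $G$ a minimal extension of the field of $F$ on
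$\partial V$, we get $L(\nabla F;V)\le\Gamma(F;\partial V)$ for every nonempty
open $V\subset\HH\setminus S$. Then~\eqref{AM} follows from
Lemma~\ref{lem-paste}(ii).
\end{proof}

\section{Absolutely minimal extension of Lipschitz maps}

The same argument strengthens the Kirszbraun-Valentine
theorem~\cite{kirszbraun,valentine}, which states that a Lipschitz map from a
subset of a Hilbert space into another Hilbert space extends to the whole space
with the same constant.

\begin{theorem}[Vector-valued absolutely minimal extension]\label{thm-vector}
Let $\HH,\HH'$ be Hilbert spaces of dimension at least $2$, and let
$\emptyset\ne S\subset\HH$. Every Lipschitz map $S\to\HH'$ has an extension
$f:\HH\to\HH'$ with the same Lipschitz constant such that
\[
\Lip(f|_V)=\Lip(f|_{\partial V})\qquad\text{and}\qquad L(f;V)\le L(g;V)
\]
for every open $V\subset\HH\setminus S$ and every Lipschitz $g:\HH\to\HH'$ with
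$g=f$ on $\partial V$.
\end{theorem}

\begin{proof}
In Section~\ref{sec-main}, replace functions and their gradients by Lipschitz
maps into $\HH'$, the relation $\equiv$ by equality, and $\Gamma$ by $\Lip$. Use
the topology of pointwise weak convergence. For $\dim\HH\ge2$, the proofs of
Proposition~\ref{prop-key} and Theorem~\ref{thm-main} use only the existence of
minimal extensions and Lemmas~\ref{lem-fold}, \ref{lem-paste}, \ref{lem-compact}
and~\ref{lem-planar}. Minimal extensions exist by the Kirszbraun-Valentine
theorem. Lemmas~\ref{lem-paste} and~\ref{lem-compact} hold with the same proofs,
the differentiability statements being omitted. Lemma~\ref{lem-planar} is already
stated for maps.

For Lemma~\ref{lem-fold} we use Brehm's theorem (\cite{brehm}; see
also~\cite[Theorem~1.1]{kss}): if $k\le l$, a $1$-Lipschitz map from a finite
subset of $\R^k$ to $\R^l$ extends to a piecewise affine isometric map of $\R^k$.
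Let $L(g;B(a,3r))<1$, and define $V,A,N$ as in the proof of that lemma. The set
$N$ lies in the plane of $D$, and $g(N)$ lies in a subspace of $\HH'$ of finite
dimension $l\ge2$. So $g|_N$ has a folded extension $\varphi:D\to\HH'$, and
$|\varphi-g|\le2\delta$ on $D$. Since $\dist(A,D)>0$, the map equal to $\varphi$
on $D$ and to $g$ on $A$ is $1$-Lipschitz for small $\delta$. Extend it with the
same constant and paste the extension into $g$ on $V$.
\end{proof}

\section{Limitations of the folding approach}

Absolute minimality does not select a canonical extension. By
Theorem~\ref{thm-explicit}, for compact $S\subset\R^n$, $n\ge2$, the absolutely
minimal extensions are dense among the minimal ones on each component of the
complement. By~\eqref{saturated}, those we construct even have the largest
allowed local constant everywhere in the component. Sheffield and
Smart~\cite{ss} proposed a stronger selection principle for maps, called
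tightness, and our method says nothing about the existence of tight extensions.

Formula~\eqref{explicit} uses both the finite dimension and the compactness of
$\partial\Omega$. In the general case we rely on Baire's theorem and on a
transfinite recursion, and obtain no formula. The operator norm is also
essential to the proofs, since an isometry attains it in every direction. We make
no claim for the Frobenius norm.

Finally, we do not treat absolute minimality within the class of convex
functions. The quadratic which links the convex and the general problem
in~\cite{dhll,alm} depends on the optimal constant, and would now have to depend
on $V$.

\section{Appendix}

\subsection{Pasting and compactness}

In $\R^n$, part (ii) of the following lemma is due to Le~Gruyer and
Phan~\cite{lgp}.

\begin{lemma}\label{lem-paste}
Let $F\in C^{1,1}(\HH)$ and let $V\ne\HH$ be open and nonempty.\smallskip\\
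(i) Let $G\in C^{1,1}(\HH)$ satisfy $G\equiv F$ on $\partial V$, and let $J$ be
equal to $G$ on $V$ and to $F$ elsewhere. Then $J\in C^{1,1}(\HH)$, $J\equiv G$
on $\overline V$, $J\equiv F$ outside $V$, and for every open $O\subset\HH$,
\[
L(\nabla J;O)\le\max\{L(\nabla F;O),L(\nabla G;V)\}.
\]
(ii) $\Gamma(F;V)=\max\{\Gamma(F;\partial V),L(\nabla F;V)\}$.
\end{lemma}

\begin{proof}
(i) At a point of $\partial V$, the functions $F$ and $G$ have the same first
order expansion, so $J$ has it too. Let $[x,y]\subset O$. If $[x,y]\subset V$,
the required bound is clear. Otherwise let $x',y'$ be the first and last points
of the segment outside $V$. Estimate the increments of $\nabla J$ from $x$ to
$x'$ and from $y'$ to $y$ with $L(\nabla G;V)$. Estimate the increment from $x'$
to $y'$, which is that of $\nabla F$, with $L(\nabla F;O)$.

(ii) The inequality $\ge$ follows from continuity and the definition of $\Gamma$.
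Conversely, paste $F$ on $V$ into a minimal extension of its field on
$\partial V$. Then apply (i) with $O=\HH$, and~\eqref{local}.
\end{proof}

\begin{lemma}\label{lem-compact}
The functions $G\in C^{1,1}(\HH)$ with $\Lip(\nabla G)\le\Lambda$ and with a
prescribed value and gradient at one point form a compact set for pointwise
convergence. On this set, each map $G\mapsto\nabla G(x)$ is continuous for the
weak topology of $\HH$. In particular, conditions of the form $G\equiv F$ on $A$,
$|\nabla G(x)-\nabla G(y)|\le m|x-y|$, or $L(\nabla G;V)\le m$ define closed subsets.
\end{lemma}

\begin{proof}
The pairs $(G,g)=(G,\nabla G)$ lie in a product, indexed by $\HH$, of compact
intervals and weakly compact balls. They are characterized by the prescribed data
and the closed conditions
\[
|G(y)-G(x)-\langle g(x),y-x\rangle|\le\tfrac\Lambda2|x-y|^2,\qquad
|g(x)-g(y)|\le\Lambda|x-y| .
\]
So they form a compact set, by Tychonoff's theorem. The continuous injection
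$(G,g)\mapsto G$ is then a homeomorphism onto its image.
\end{proof}

\subsection{Rigidity of folded maps}

\begin{lemma}\label{lem-planar}
Let $D$ be a compact convex planar set with nonempty interior, let $C\subset D$
be closed, and let $m<1$. Let $g$ be a $1$-Lipschitz map from $D$ to a Hilbert
space which is $m$-Lipschitz on each segment in $D\setminus C$.\smallskip\\
(i) If $C$ has zero area, then $g$ is $m$-Lipschitz on $D$.\smallskip\\
(ii) If $D$ is a triangle and $g$ agrees on $C$ with a folded map $f$, then $C$
is finite or $C=D$.
\end{lemma}

\begin{proof}
(i) By Fubini's theorem, almost every line of a given direction meets $C$ in a
set of length zero. On such a line the derivative of $g$ has norm at most $m$
almost everywhere. Integrate, and conclude by continuity.

(ii) We first recall that a $1$-Lipschitz map $f$ on $D$ which preserves
distances on a set is an affine isometry on its convex hull. Indeed, let
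$z=\sum t_ix_i$ be a convex combination of points of that set, and let
$\bar f=\sum t_if(x_i)$. Then
\[
|f(z)-\bar f|^2+\sum t_i|f(x_i)-\bar f|^2=\sum t_i|f(z)-f(x_i)|^2
\le\sum t_i|z-x_i|^2 .
\]
The first and the last sum both equal $\frac12\sum t_it_j|x_i-x_j|^2$, so
$f(z)=\bar f$, and the assertion follows.

Thus $D$ is a finite union of compact convex cells on which $f$ is an isometry.
Cells with empty interior can be discarded, since the others have a closed dense
union. We claim that each cell $P$ is contained in $C$ or meets it in at most one
point.

If $C\cap P$ has zero area, then $g$ is $m$-Lipschitz on $P$ by (i). As $g$
preserves distances on $C\cap P$, this set has at most one point.

If $C\cap P$ has positive area, then $g$ is an isometry on its convex hull. Each
point of the hull lies on arbitrarily short segments on which $g$ is isometric,
and so belongs to $C$. Hence $C\cap P$ is convex, with nonempty interior. Suppose
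that $C\cap P\ne P$. Then the boundary of $C\cap P$ contains a compact arc
$\gamma\subset\mathrm{int}\,P$ of finite positive length. Let $\gamma_t$ be its
dilate by a factor $t>1$ about an interior point of $C\cap P$. For $t$ close
to $1$, this arc lies in $\mathrm{int}\,P\setminus C$. By lower semicontinuity of
length,
\[
\mathrm{length}(\gamma)=\mathrm{length}(g\circ\gamma)
\le\liminf_{t\searrow1}\mathrm{length}(g\circ\gamma_t)\le m\,\mathrm{length}(\gamma).
\]
This contradiction proves the claim.

Let $D'$ be the union of the cells contained in $C$, and $D''$ the union of the
others. These closed sets cover $D$, each is empty or infinite, and
$D'\cap D''\subset C\cap D''$, which is finite. A finite set does not disconnect
$D$. So either $D'=\emptyset$ and $C$ is finite, or $D''=\emptyset$ and $C=D$.
\end{proof}

\end{document}
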